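\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\Blocks}{\mathsf{Blocks}}
\newcommand{\Lines}{\mathsf{Lines}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{The symmetries that force a zero--one law\\ in categorical probability}
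\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz and Rischel proved a Hewitt--Savage zero--one law for causal Markov categories. We extend it from finite permutations to arbitrary sets of injections of the index set, and weaken causality to relative positivity. An invariant statistic of an independent family turns out to depend only on a set of coordinates which we call the \emph{core} of the symmetries. For countable index sets this is optimal: the zero--one law holds in all causal Markov categories if and only if the core is empty.

We also show that the Hewitt--Savage law can fail under positivity alone, and that the Cauchy--Schwarz axiom implies ergodicity of the Bernoulli shifts of a countable group if and only if the group has an element of infinite order.
\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{Markov category}~\cite{CJ,Fritz}, theorems of probability are derived from a few axioms on how random processes compose. Fritz and Rischel~\cite{FR} brought infinite families of random variables into this setting by means of Kolmogorov products, and proved an abstract form of the zero--one law of Hewitt and Savage~\cite{HS}. It says that in a causal Markov category, a deterministic statistic of an infinite i.i.d.\ family has a deterministic distribution as soon as it is invariant under finite permutations~\cite[Theorem~5.4]{FR}.

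Since then there have been synthetic proofs of the de Finetti and Aldous--Hoover theorems~\cite{deFinetti,AH} and of ergodic decomposition~\cite{MP,EP}, a systematic comparison of the axioms involved~\cite{Dilations}, and a causal Markov category with all Kolmogorov products~\cite{MS}. To our knowledge the abstract Hewitt--Savage law itself has not been strengthened, and it is quoted in its original form in the recent work~\cite{DS}.

In measure theory much more is true: the finite permutations can be replaced by any permutation group without finite orbits (see e.g.~\cite{KT}). This raises two questions. Which symmetries force an abstract zero--one law? And how much of the causality axiom is needed?

Let $\Sigma$ be a set of injections of an index set $J$ into itself. Call $K\subseteq J$ \emph{$\Sigma$-complete} if $\Sigma$ acts on $K$ by bijections, and every pointwise limit of elements of the group which these bijections generate is surjective. There is a largest such set, the \emph{core} of $\Sigma$. Our main result is the following; the terminology is made precise in Definition~\ref{def:law}.

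\begin{theorem}\label{thm:main}
For a set $\Sigma$ of injections of a countable set $J$ into itself, the following are equivalent:
\begin{enumerate}
\item[(i)] The core of $\Sigma$ is empty.
\item[(ii)] The zero--one law for $\Sigma$ holds in every relatively positive Markov category.
\item[(iii)] The zero--one law for $\Sigma$ holds for strict pairs in every causal Markov category with all small Kolmogorov products.
\end{enumerate}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for $J$ of any cardinality.
\end{theorem}

Finite permutations have empty core, and relative positivity is strictly weaker than causality. So Theorem~\ref{thm:main} improves on~\cite[Theorem~5.4]{FR} already in that case. It also covers arrays, graphs, and all other oligomorphic groups without finite orbits. On the other hand, it shows that the full measure-theoretic statement is false for causal Markov categories. In particular, the two-sided Bernoulli shift need not be ergodic.

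\paragraph*{Summary.}

Section~\ref{sec:background} recalls the four axioms that we compare, as well as Kolmogorov products. Section~\ref{sec:core} introduces the core and computes it in examples. The completeness condition is known in descriptive set theory through work of Gao~\cite{Gao}. For a transitive group on a countable set, the core is empty exactly when the closure of the group has no compatible complete left-invariant metric.

Section~\ref{sec:law} proves that an invariant statistic depends only on the coordinates in the core (Theorem~\ref{thm:law}). Two steps are taken from~\cite{FR}: passing from permutations to their limits by way of finite marginals, and deducing determinism from independence. The proof in~\cite{FR} also needs two limits with disjoint images. We work instead with the smallest set of coordinates on which the statistic depends.

Section~\ref{sec:counter} contains the counterexamples. For every nonempty countable core, we build a causal Markov category with an invariant statistic that depends on all of it (Theorem~\ref{thm:sharp}). We then show that relative positivity cannot be weakened to positivity, even for finite permutations (Proposition~\ref{prop:positive}).

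Section~\ref{sec:cs} considers the stronger Cauchy--Schwarz axiom of~\cite{AH}. It restores ergodicity of the Bernoulli shifts of a countable group precisely when the group is not a torsion group (Theorem~\ref{thm:cs}). We do not settle what happens for uncountable cores, or in the presence of conditionals.

\paragraph*{Notation.}

Composition is written as juxtaposition. For morphisms with a common domain we put $\pair{f,g}:=(f\otimes g)\,\cop$, and similarly for three morphisms. Coherence isomorphisms and evident reorderings of tensor factors are suppressed. The letter $F$ always denotes a finite set, and finite sets count as countable.

\section{Background on Markov categories}\label{sec:background}

A Markov category is a symmetric monoidal category whose unit $I$ is terminal, and whose objects carry commutative comonoid structures $(\cop,\del)$ compatible with the tensor product~\cite[Definition~2.1]{Fritz}. A morphism $f$ is \emph{deterministic} if $\cop\, f=\pair{f,f}$. Given $p:A\to X$, two morphisms $f,g:X\to Y$ are \emph{$p$-almost surely equal}, written $f=_p g$, if $\pair{\id,f}p=\pair{\id,g}p$. The morphism $f$ is \emph{$p$-a.s.\ deterministic} if $\cop\, f=_p\pair{f,f}$.

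\begin{lemma}\label{lem:transfer}
If $f=_p g$ and $g$ is $p$-a.s.\ deterministic, then so is $f$.
\end{lemma}
\begin{proof}
Applying $\pair{\id,h}$ to the first output of $\pair{\id,f}p=\pair{\id,g}p$ gives $\pair{\id,h,f}p=\pair{\id,h,g}p$ for every $h$. Using this twice,
\[
\pair{\id,f,f}p=\pair{\id,g,g}p=\pair{\id,\cop\, g}p=\pair{\id,\cop\, f}p.\qedhere
\]
\end{proof}

We use the following axioms from~\cite{Fritz,Dilations,AH}, in the form stated here.

\begin{definition}
A Markov category
\begin{enumerate}
\item[(a)] is \emph{positive} if $\pair{\id,g}f=\pair{f,gf}$ whenever $gf$ is deterministic;
\item[(b)] is \emph{relatively positive} if $\pair{\id,g}f=_p\pair{f,gf}$ whenever $gf$ is $p$-a.s.\ deterministic;
\item[(c)] is \emph{causal} if $h_1=_{gf}h_2$ implies $\pair{\id,h_1}g=_f\pair{\id,h_2}g$;
\item[(d)] satisfies the \emph{Cauchy--Schwarz axiom} if $\pair{f,f}p=\pair{f,g}p=\pair{g,g}p$ implies $f=_p g$.
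\end{enumerate}
\end{definition}

Each axiom implies the preceding one. For (b)$\Rightarrow$(a), take $p=\id$. That (c) implies (b), and not conversely, is shown in~\cite[Section~2 and Figure~1]{Dilations}. For (d)$\Rightarrow$(c), note that $h_1=_{gf}h_2$ makes $\pair{h_i,h_j}gf$ independent of $i$ and $j$, and apply (d) to the two morphisms $\del\otimes h_i$ with $p=\pair{\id,g}f$.

For a family of objects $(X_j)_{j\in J}$ and finite $F\subseteq J$, put $X_F:=\bigotimes_{j\in F}X_j$. A \emph{Kolmogorov product} $X_J$ is a limit of the $X_F$ along the marginalizations, such that every functor $-\otimes Y$ preserves the limit and the projections $\pi_F:X_J\to X_F$ are deterministic~\cite[Definitions~3.1 and~4.1]{FR}. Thus morphisms into $X_J\otimes Y$ can be compared after composing with the $\pi_F\otimes\id$, and morphisms into $X_J\otimes X_J$ after composing with the $\pi_{F'}\otimes\pi_F$.

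For $p:A\to X_J$ we write $p_F:=\pi_Fp$ and $p_j:=p_{\{j\}}$. We call $p$ \emph{independent} if every $p_F$ is obtained by copying $A$ and applying $\bigotimes_{j\in F}p_j$. This is the conditional independence $\perp_jX_j\mid\mid A$ of~\cite{FR}.

From now on $X_J$ is a Kolmogorov \emph{power}, meaning that all factors are the same object $X$. An injection $\sigma:J\to J$ then induces a deterministic morphism $\hat\sigma:X_J\to X_J$, with $\pi_F\hat\sigma=\pi_{\sigma F}$ when $X_{\sigma F}$ is identified with $X_F$ along $\sigma$~\cite[Section~5]{FR}.

\begin{definition}\label{def:law}
Let $\Sigma$ be a set of injections $J\to J$. A \emph{$\Sigma$-invariant pair} in a Markov category $\cC$ consists of an independent $p:A\to X_J$ and a $p$-a.s.\ deterministic $s:X_J\to T$ such that
\[
\hat\sigma p=p\qquad\text{and}\qquad s\hat\sigma=_p s\qquad\text{for all }\sigma\in\Sigma.
\]
The pair is \emph{strict} if $s$ is deterministic and $s\hat\sigma=s$ for all $\sigma\in\Sigma$. The \emph{zero--one law for $\Sigma$} holds in $\cC$ if $sp$ is deterministic for every $\Sigma$-invariant pair.
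\end{definition}

In these terms, \cite[Theorem~5.4]{FR} is the zero--one law for strict pairs, with $\Sigma$ the finite permutations of an infinite set and $\cC$ causal.

\begin{remark}\label{rem:param}
In proving zero--one laws we may assume $A=I$. To this end one passes to the parametric Markov category $\cC_A$ of~\cite{Representable}, whose morphisms $U\to V$ are the morphisms $A\otimes U\to V$ of $\cC$, with $A$ copied in composites and tensor products. Kolmogorov products in $\cC$ remain such in $\cC_A$. An invariant pair becomes one in which $p$ has domain $I$, and determinism of $sp$ means the same in both categories.

Axioms (b) and (d) also pass to $\cC_A$. Given an instance of either one in $\cC_A$, let $p$, and in case (b) also $f$, output an additional copy of $A$. This is an instance of the same axiom in $\cC$, and discarding the additional copies in its conclusion gives the conclusion in $\cC_A$.
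\end{remark}

\section{The core of a set of symmetries}\label{sec:core}

Let $\Gamma$ be a group of permutations of a set $K$. A \emph{limit} of $\Gamma$ is a map $K\to K$ which agrees on each finite subset with some element of $\Gamma$. Limits are injective. We call $\Gamma$ \emph{complete} if they are all surjective.

\begin{definition}
Let $\Sigma$ be a set of injections $J\to J$. A subset $K\subseteq J$ is \emph{$\Sigma$-complete} if $\sigma K=K$ for all $\sigma\in\Sigma$, and the group $\Gamma_K$ generated by the restrictions $\sigma|_K$ is complete. The \emph{core} $\core(\Sigma)$ is the union of all $\Sigma$-complete subsets.
\end{definition}

The core is itself $\Sigma$-complete. Indeed a limit of $\Gamma_{\core(\Sigma)}$ restricts to a limit of $\Gamma_K$ on each $\Sigma$-complete $K$, so that its image contains $K$.

We will need a reformulation of completeness. A \emph{$\Gamma$-pattern} is a set $U$ together with, for each finite $F\subseteq U$, one $\Gamma$-orbit of injections $F\to K$, called the \emph{charts} of $F$, such that restrictions of charts are charts. Subsets of patterns are patterns. So is $K$, with the orbits of the inclusions as charts. An \emph{embedding} of patterns is an injection along which charts pull back to charts, and a \emph{frame} of a pattern $U$ is an embedding $K\to U$.

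\begin{lemma}\label{lem:maximal}
Suppose that $K$ is countable. Then $\Gamma$ is complete if and only if every frame of every $\Gamma$-pattern is surjective, and hence an isomorphism.
\end{lemma}
\begin{proof}
The frames of $K$ are exactly the limits of $\Gamma$, which proves the ``if'' part.

For the converse, we first note that every countable pattern embeds into $K$. Write it as an increasing union of finite sets $F_n$. Any chart of $F_n$ extends to a chart of $F_{n+1}$, because an arbitrary chart of $F_{n+1}$ can be corrected by an element of $\Gamma$. The union of a chain of charts obtained in this way is an embedding.

Now if a frame $y:K\to U$ misses a point $u$, compose it with an embedding $y(K)\cup\{u\}\to K$. The result is a limit of $\Gamma$ which is not surjective.
\end{proof}

\begin{example}
The group of finite permutations of an infinite set $J$ has empty core. Its only nonempty invariant subset is $J$, and every injection $J\to J$ is a limit.
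\end{example}

\begin{example}
Let $\Sigma$ be an \emph{oligomorphic} group on a countable set $J$, meaning that it has finitely many orbits on each $J^n$. Then the core is the union of the finite orbits.

Finite orbits always lie in the core, so it is enough to show that an infinite invariant set $K=\{k_1,k_2,\dots\}$ is not $\Sigma$-complete. Consider the $\Gamma_K$-orbits of those injections $\{k_1,\dots,k_n,\ast\}\to K$ which fix $k_1,\dots,k_n$. For each $n$ they form a nonempty finite set. K\H{o}nig's lemma gives a compatible sequence of such orbits, which is a pattern on $K\sqcup\{\ast\}$ extending $K$. Now apply Lemma~\ref{lem:maximal}.

In particular, the core is empty for the finite permutations of $\N$ acting on $\N^d$ or on the $d$-element subsets of $\N$, where $d\ge1$, and for the order automorphisms of $\mathbb{Q}$.
\end{example}

\begin{example}\label{ex:abelian}
If $\Sigma$ is an abelian group of permutations, or a group acting freely, then the core is all of $J$. For each orbit $K$, an element of $\Gamma_K$ is determined by its value at one point, and so every limit of $\Gamma_K$ belongs to $\Gamma_K$. This applies to the shifts of $\Z$.
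\end{example}

\begin{example}
For a transitive group the core is $J$ or $\emptyset$, according to whether the group is complete or not. When $J$ is countable, completeness is equivalent to the existence of a compatible complete left-invariant metric on the closure of the group in the symmetric group of $J$~\cite{Gao}. This explains the terminology, but is not used below.
\end{example}

\section{The zero--one law}\label{sec:law}

In this section $J$ is arbitrary. Given an invariant pair $(p,s)$, we write
\[
\mu:=\pair{\id,s}p,\qquad \mu_F:=(\pi_F\otimes\id)\mu
\]
for the joint distribution of the family and the statistic, and for its finite marginals.

\begin{theorem}[Abstract zero--one law for arbitrary symmetries]\label{thm:law}
Let $(p,s)$ be a $\Sigma$-invariant pair in a relatively positive Markov category, and let $K=\core(\Sigma)$. Then the coordinates outside $K$ are independent of the statistic together with the coordinates in $K$, in the sense that
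\[
\mu_F=\pair{\mu_{F\cap K},\,p_{F\setminus K}}\qquad\text{for all finite }F\subseteq J.
\]
If $K=\emptyset$, then $sp$ is deterministic.
\end{theorem}

No Kolmogorov product other than $X_J$ is assumed to exist. By Remark~\ref{rem:param} we take $A=I$. The proof rests on two lemmas.

Call $N\subseteq J$ \emph{negligible} if $\mu_F=\mu_{F\setminus N}\otimes p_{F\cap N}$ for all finite $F\subseteq J$. Call $j\in J$ \emph{essential} if $\{j\}$ is not negligible, and let $E$ be the set of essential indices.

\begin{lemma}[The essential set lemma]\label{lem:essential}
A set $N\subseteq J$ is negligible if and only if $N\cap E=\emptyset$.
\end{lemma}
\begin{proof}
If $N$ is negligible and $j\in F\cap N$, then by independence of $p$,
\[
\mu_F=\mu_{F\setminus N}\otimes p_{(F\cap N)\setminus\{j\}}\otimes p_j=\mu_{F\setminus\{j\}}\otimes p_j.
\]
So no $j\in N$ is essential. Conversely if $N\cap E=\emptyset$, then the factors $p_j$ with $j\in F\cap N$ can be split off from $\mu_F$ one at a time.
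\end{proof}

Say that an injection $\tau:D\to J$, defined on a subset $D\subseteq J$, \emph{respects $\mu$} if $\mu_{\tau F}=\mu_F$ for all finite $F\subseteq D$, where $X_{\tau F}$ is identified with $X_F$ along $\tau$. This property is preserved by restriction, composition and inversion, and it depends only on the finite restrictions of $\tau$. For $D=J$ it is equivalent to $(\hat\tau\otimes\id)\mu=\mu$.

\begin{lemma}[The compression lemma]\label{lem:compression}
If an injection $\tau:J\to J$ respects $\mu$, then $J\setminus\tau J$ is negligible.
\end{lemma}
\begin{proof}
Use the universal property to define $f:X_J\to X_J$ by
\begin{equation}\label{eq:f}
\pi_Ff=\pi_{\tau^{-1}F}\otimes p_{F\setminus\tau J}.
\end{equation}
Thus $f$ moves the $j$-th input to position $\tau(j)$, and fills the remaining positions with new samples. We claim that
\begin{equation}\label{eq:bayes}
\pair{\id,f}p=\pair{\hat\tau,\id}p.
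\end{equation}
It is enough to check this after composing with $\pi_{\tau^{-1}F}\otimes\pi_F$, since the pairs $(\tau^{-1}F,F)$ are cofinal among pairs of finite sets. By determinism of the projections and independence of $p$, the two sides become
\[
(\cop\, p_{\tau^{-1}F})\otimes p_{F\setminus\tau J}\qquad\text{and}\qquad(\cop\, p_{F\cap\tau J})\otimes p_{F\setminus\tau J}.
\]
These agree because $\tau$ respects $\mu$.

Discarding the first output in~\eqref{eq:bayes} gives $fp=p$. Applying $s$ to the second output gives
\[
\pair{\id,sf}p=(\hat\tau\otimes\id)\mu=\mu.
\]
Hence $sf=_ps$, and $sf$ is $p$-a.s.\ deterministic by Lemma~\ref{lem:transfer}. Relative positivity now provides the second equality in
\[
\mu=\pair{\id,s}fp=\pair{f,sf}p=(f\otimes\id)\pair{\id,sf}p=(f\otimes\id)\mu.
\]
Together with~\eqref{eq:f}, this yields $\mu_F=\mu_{\tau^{-1}F}\otimes p_{F\setminus\tau J}=\mu_{F\cap\tau J}\otimes p_{F\setminus\tau J}$.
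\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
We show that $E$ is $\Sigma$-complete. Every $\sigma\in\Sigma$ respects $\mu$, since invariance of the pair and determinism of $\hat\sigma$ give
\[
(\hat\sigma\otimes\id)\mu=\pair{\hat\sigma,s\hat\sigma}p=\pair{\id,s}\hat\sigma p=\mu.
\]
By the two lemmas, $J\setminus\sigma J$ is negligible and $E\subseteq\sigma J$. Let $j\in J$. Since the coordinates outside $\sigma J$ can be split off, $\{\sigma(j)\}$ is negligible if and only if its defining equation holds for the finite subsets of $\sigma J$. As $\sigma$ respects $\mu$, this is the case if and only if $\{j\}$ is negligible. Therefore $\sigma^{-1}E=E$, and so $\sigma E=E$.

It follows that all elements of $\Gamma_E$ respect $\mu$, and hence so does every limit $\tau:E\to E$ of $\Gamma_E$. Extend $\tau$ to $J$ by the identity on $J\setminus E$. The extension still respects $\mu$, because $J\setminus E$ is negligible:
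\[
\mu_{\tau F}=\mu_{\tau(F\cap E)}\otimes p_{F\setminus E}=\mu_{F\cap E}\otimes p_{F\setminus E}=\mu_F.
\]
So $E\setminus\tau E$ is negligible by the compression lemma, and thus empty by Lemma~\ref{lem:essential}.

We have shown that $E\subseteq K$. Hence $J\setminus K$ is negligible, which is the first claim. If $K=\emptyset$, then $\mu_F=p_F\otimes sp$ for all $F$, so that $\mu=p\otimes sp$. As in the determinism lemma of~\cite{FR}, we conclude
\[
\cop\, sp=\pair{s,s}p=(s\otimes\id)\mu=sp\otimes sp.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{sec:counter}

Theorem~\ref{thm:law} gives (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}, and (ii)$\Rightarrow$(iii) holds because causality implies relative positivity. The next result supplies the remaining implication.

\begin{theorem}\label{thm:sharp}
Suppose that $K=\core(\Sigma)$ is nonempty and countable. Then there is a causal Markov category with all small Kolmogorov products, and in it a strict $\Sigma$-invariant pair $(p,s)$, such that $sp$ is not deterministic and every $j\in K$ is essential.
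\end{theorem}

Fix such $K$. All patterns below refer to the complete group $\Gamma=\Gamma_K$.

The random variables will be fresh names, a source of randomness familiar from programming semantics~\cite{SSSW,Stein}. The statistic will send a family of distinct names to a \emph{block}, namely its restriction to $K$ modulo $\Gamma$. The difficulty is to obtain Kolmogorov products. Joint distributions must be determined by their finite marginals, and every compatible family of finite marginals must occur. We achieve both by recording, for each pair of blocks, only the isomorphism type of their overlap relative to finitely many names. The way in which we amalgamate such data is modelled on stationary independence relations in model theory~\cite{TZ}.

A \emph{cross} $(V;U,U')$ is a set $V$ with two subsets, each carrying a pattern, such that $U\cap U'$ is countable. Its \emph{reduct} at a finite set $x\subseteq V$ is the induced cross on $x\cup(U\cap U')$, taken up to isomorphisms which fix $x$ pointwise. An isomorphism class of this form is an \emph{$x$-label}.

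\begin{definition}
A \emph{configuration} consists of a set $N$ of \emph{names} and a set of \emph{blocks}; a subset $|t|\subseteq N$ carrying a pattern for each block $t$; and an $x$-label $\lambda(t,t',x)$ for all distinct blocks $t,t'$ and all finite $x\subseteq N$. We require:
\begin{enumerate}
\item[(C1)] Interchanging $t$ and $t'$ interchanges the two subsets in the label, and for $x'\subseteq x$, the reduct of $\lambda(t,t',x)$ at $x'$ is $\lambda(t,t',x')$.
\item[(C2)] The cross induced on $x$ by $\lambda(t,t',x)$ is $(x;\,x\cap|t|,\,x\cap|t'|)$.
\item[(C3)] The two patterns in a label have no common frame.
\end{enumerate}
\end{definition}

Any choice of names and blocks forms a subconfiguration by restriction of the data. A frame of a block $t$ is a frame of $|t|$. A label may contain more than $x\cup(|t|\cap|t'|)$, because it remembers common names which have been discarded.

For $t\neq t'$, we call the pair $(t,t')$ \emph{exposed} if $|t|\cap|t'|$ is countable and each $\lambda(t,t',x)$ is the reduct of $(N;|t|,|t'|)$ at $x$. We call $(t,t)$ exposed if $t$ has a frame.

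Two observations will be used repeatedly. First, by (C1) and (C2), a name outside $|t|\cup|t'|$ enters the labels of $(t,t')$ only as an extra point outside both subsets. So these labels extend uniquely when such names are added, and exposure is unaffected. Second, an exposed pair stays exposed when names outside $|t|\cap|t'|$ are removed.

\begin{lemma}[The frame lemma]\label{lem:frame}
If a block $t$ has a frame, then $(t,t')$ is exposed for every block $t'$. Distinct blocks have no common frame.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:maximal}, the frame is a bijection $K\to|t|$, so $|t|$ is countable. Let $t'\neq t$ and let $x$ be a finite set of names. Choose finite sets $x=x_0\subseteq x_1\subseteq\cdots$ with union $x\cup|t|$, and representatives $(V_n;U_n,U_n')$ of the labels $\lambda(t,t',x_n)$. By (C1) there are embeddings of crosses $V_n\to V_{n+1}$ which fix $x_n$ and map $U_n\cap U_n'$ onto $U_{n+1}\cap U_{n+1}'$.

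The direct limit $(V;U,U')$ has reduct $\lambda(t,t',x)$ at $x$. It contains $x\cup|t|$, and by (C2) it induces the same cross on this set as $(N;|t|,|t'|)$ does. The frame of $t$ is therefore a frame of $U$, and Lemma~\ref{lem:maximal} gives $U=|t|$. Hence $U\cap U'=|t|\cap|t'|$, and the two crosses have the same reduct at $x$.

The second statement follows from the first and (C3).
\end{proof}

A \emph{sort} is a pair of sets $A=(A_0,A_1)$, whose elements we call name wires and block wires. An \emph{$A$-tuple} $a$ in a configuration assigns a name to each name wire, and either a block or an inert symbol $\bot$ to each block wire. Let $[a]$ be the subconfiguration consisting of the entries of $a$. The \emph{type} $\tp(a)$ is the isomorphism class of $([a],a)$. The types of a given sort form a set. Given a subconfiguration $W$ and a tuple $b$ in some ambient configuration, $Wb$ denotes the subconfiguration consisting of $W$ and the entries of $b$.

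\begin{definition}
Let $a$ be a tuple in $W$. A tuple $b$ is \emph{fresh over $a$ in $W$} if the following hold in $Wb$:
\begin{enumerate}
\item[(F1)] Each name of $b$ which is not an entry of $a$ lies outside $W$, and outside $|t|$ for every block $t$ of $W$.
\item[(F2)] For each block $u$ of $b$ which is not an entry of $a$, the names of $W$ in $|u|$ form a countable set of entries of $a$, and $(u,t)$ is exposed for every block $t$ of $W$.
\end{enumerate}
\end{definition}

In (F2), the set $|u|\cap|t|$ necessarily consists of names of $a$. The block $u$ is allowed to lie in $W$, but then it has a frame consisting of names of $a$.

\begin{lemma}[The extension lemma]\label{lem:extension}
Let $a$ be a tuple in $W$, and let $[a]b$ be an extension of $[a]$ in which $b$ is fresh over $a$ in $[a]$. Then there is an extension $Wb$ of $W$ in which $(a,b)$ has the given type and $b$ is fresh over $a$ in $W$. It is unique up to an isomorphism fixing $W$ and $b$.
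\end{lemma}
\begin{proof}
Add the names of $b$ outside $a$ to $W$ as new names. Let $u$ be a block of $b$ outside $a$. If $u$ has a frame which consists of names of $a$ and is also a frame of a block $t$ of $W$, then identify $u$ with $t$. In this case $|u|=|t|$ as patterns by Lemma~\ref{lem:maximal}. The frame lemma shows that $t$ is unique, that it is not an entry of $a$, and that different $u$ give different $t$. If there is no such $t$, add $u$ as a new block with its given set $|u|$ and pattern. The blocks of $W$ keep their sets and patterns.

For two blocks of $W$, extend the labels from $W$. For two new blocks, extend those from $[a]b$. For a new block $u$ and a block $t$ of $W$, define the labels so that $(u,t)$ is exposed. Here $|u|\cap|t|$ is countable by (F2), and (C3) holds because $u$ was not identified with $t$. This defines a configuration $Wb$. In it, $b$ is fresh over $a$ in $W$, by construction for the new blocks and by the frame lemma for the identified ones.

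To see that the type of $(a,b)$ is unchanged, only two kinds of pairs of blocks need attention: a new block with a block of $a$, and pairs containing an identified block. Such a pair is exposed in both $[a]b$ and $Wb$, with the same intersection, so its labels agree.

For uniqueness, (F1) and (F2) force the names, the sets $|t|$ and their patterns. They also force the identifications, since by (F2) and the frame lemma, a block of $b$ outside $a$ lies in $W$ exactly when it shares a frame with a block of $W$. The labels are then determined by those of $W$, those of $[a]b$, and (F2).
\end{proof}

\begin{lemma}\label{lem:calculus}
Suppose that $b$ is fresh over $a$ in $W$.
\begin{enumerate}
\item[(a)] Every subtuple of $b$ is fresh over $a'$ in $W'$, whenever $[a]\subseteq[a']\subseteq W'\subseteq W$.
\item[(b)] If $c$ is fresh over $(a,b)$ in $Wb$, then $(b,c)$ is fresh over $a$ in $W$.
\item[(c)] If $a'$ is a tuple in $W$ and $c$ is fresh over $a'$ in $Wb$, then $b$ is fresh over $a$ in $Wc$.
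\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only exposure needs comment. It survives because the relevant intersections $|u|\cap|t|$ consist of names of $a$, which are not removed.

In (b) and (c), the names of $c$ outside $Wb$ belong to no block of $Wb$. So pairs exposed in $Wb$ remain exposed in $Wbc$.

(b) By this observation, the entries of $b$ satisfy (F1) and (F2) in $Wbc$. For an entry of $c$ outside $(a,b)$, the conditions follow from freshness of $c$, since by (F1) every name of $(a,b)$ which lies in $W$ is a name of $a$.

(c) Let $n$ be a name of $b$ outside $a$. It lies outside $W$ and in no block of $W$, and in particular it is not an entry of $a'$. By freshness of $c$, it is therefore neither a name of $c$ nor contained in a block of $c$. This proves (F1).

Let $u$ be a block of $b$ outside $a$. The names of $c$ outside $W$ do not belong to $|u|$, so the first half of (F2) persists. If $t$ is a block of $W$, then $(u,t)$ remains exposed. If $t$ is a block of $c$ outside $W$, then $(u,t)$ is exposed by (F2) for $c$.
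\end{proof}

We can now define a Markov category $\Blocks_\Gamma$. Its objects are the sorts, with disjoint union as tensor product. A morphism $f:A\to B$ is any function which assigns to the type of each $A$-tuple $a$ the type of an $(A\sqcup B)$-tuple $(a,b)$, where $b$ is fresh over $a$ in $[a]$.

For a tuple $a$ in a configuration $W$, a \emph{run of $f$ on $a$ over $W$} is an extension $Wb$ such that $\tp(a,b)=f(\tp(a))$ and $b$ is fresh over $a$ in $W$. By the extension lemma, runs exist and are unique up to isomorphism. To define $gf$, run $f$ on $a$ over $[a]$ with output $b$, run $g$ on $b$ over $[a]b$ with output $c$, and return $\tp(a,c)$. To define $f\otimes f'$, run $f$ on $a$ over $[(a,a')]$, and then run $f'$ on $a'$ over the result. Both are morphisms by Lemma~\ref{lem:calculus}(a,b). The identities, coherence isomorphisms, $\cop$ and $\del$ merely rearrange, repeat or omit entries of the input.

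\begin{proposition}
$\Blocks_\Gamma$ is a causal Markov category with all small Kolmogorov products.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:calculus}(a), a run over $W$ restricts to a run over any subconfiguration containing the input. Together with Lemma~\ref{lem:calculus}(b), this shows that a run of $gf$ or $f\otimes f'$ over an arbitrary $W$ is obtained by running the two constituents in turn and forgetting any intermediate output. Consequently, every expression built from composites and tensor products is evaluated by running its constituents one after another over a growing configuration.

By Lemma~\ref{lem:calculus}(a,c), two consecutive runs can be interchanged if both inputs are present before the first of them. This gives functoriality of $\otimes$ and naturality of the symmetry. In every other axiom for a symmetric monoidal category with compatible commutative comonoids, the two sides perform the same runs in the same order and return the same entries. The empty sort is terminal. So we have a Markov category.

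For causality, suppose that $h_1=_{gf}h_2$. Starting with any input $a$, run $f$ and then $g$, with outputs $w$ and $b$. The assumption implies $h_1(\tp(b))=h_2(\tp(b))$. By uniqueness of runs, $h_1$ and $h_2$ then have the same run on $b$ over $[(a,w,b)]$. This is the required equation.

Finally, let $(B_i)_{i\in L}$ and $Y$ be sorts, and consider a compatible family of morphisms $A\to\bigsqcup_{i\in F}B_i\sqcup Y$ for finite $F\subseteq L$. For each input type $\tp(a)$, it gives configurations $[a]b_F$. These form a directed system, since an embedding which respects the tuples is unique. Their union $[a]b$ is a configuration, because every chart and label, and every condition on them, is attached to finitely many names and blocks.

The tuple $b$ is fresh over $a$ in $[a]$. Indeed (F1) and the first half of (F2) pass to the union directly. So does exposure, since the intersections concerned consist of names of $a$ and are thus present at every stage. Clearly $\tp(a,b)$ is the only type with the given restrictions. Hence $\bigsqcup_{i\in L}B_i$ has the required universal property, also after tensoring with $Y$. Its projections only omit entries, and so are deterministic.
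\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In $\Blocks_\Gamma$, let $X$ be a single name wire and $T$ a single block wire, so that $X_J=(J,\emptyset)$. Let $p:I\to X_J$ output pairwise distinct names. Then $p$ is independent and invariant under all injections.

Define $s:X_J\to T$ on a tuple $z$ of names as follows. If $z|_K$ is injective, the output is a block with frame $z|_K$. Otherwise the output is $\bot$. Two runs of $s$ on the same input give the same output by the frame lemma, so $s$ is deterministic. For $\sigma\in\Sigma$, the restriction $\sigma|_K$ is an automorphism of the pattern $K$. Therefore $z|_K$ is injective if and only if $(z\circ\sigma)|_K$ is, and in that case they are frames of the same pattern. Thus $s\hat\sigma=s$.

The state $\cop\, sp$ outputs the same block twice. The state $sp\otimes sp$ outputs two distinct blocks, because a block without names has no frame, $K$ being nonempty. So $sp$ is not deterministic. For $j\in K$, the name output by $\mu_{\{j\}}$ belongs to the block, whereas the name output by $p_j\otimes sp$ does not. Hence $j$ is essential.
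\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We turn to the hypothesis on the category. The following example is a version of the category of Gaussian maps~\cite[Section~6]{Fritz} with infinite Boolean matrices; see~\cite{CL} for a general treatment of that construction.

\begin{proposition}\label{prop:positive}
There is a positive Markov category with all small Kolmogorov products in which the zero--one law fails, even for strict pairs, for every set of permutations of every nonempty set $J$.
\end{proposition}
\begin{proof}
All matrices in this proof have entries in $\{0,1\}$, and all sums, finite or infinite, are suprema. The objects are sets. A morphism $A\to B$ is a pair $(M,Q)$ consisting of a $B\times A$ matrix $M$ and a symmetric $B\times B$ matrix $Q$, its \emph{covariance}, such that $Q_{bb'}\le Q_{bb}$ for all $b,b'$. Composition is given by
\[
(N,R)\,(M,Q):=(NM,\;NQN^{\mathsf T}+R).
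\]
This is associative and preserves the condition on the covariance. The tensor product is disjoint union on objects and block diagonal sum on matrices. The structure morphisms have covariance zero, and the linear part of $\cop$ consists of two stacked identity matrices. The axioms of a Markov category are then identities of block matrices. Disjoint unions are Kolmogorov products, since each matrix entry and each condition involves at most two outputs.

For $f=(M,Q)$, the morphisms $\cop\, f$ and $\pair{f,f}$ have the same linear part, and their covariances are
\[
\begin{pmatrix}Q&Q\\Q&Q\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}Q&0\\0&Q\end{pmatrix}.
\]
So $f$ is deterministic if and only if $Q=0$.

Now let $g=(N,R)$ be such that $gf$ is deterministic, so that $NQN^{\mathsf T}=0$. The morphisms $\pair{\id,g}f$ and $\pair{f,gf}$ can differ only in the off-diagonal block of the covariance, which is $NQ$ for the former and $0$ for the latter. If $N_{cb}=Q_{bb'}=1$, then $Q_{bb}=1$ and hence $(NQN^{\mathsf T})_{cc}=1$, which is impossible. Thus $NQ=0$, and the category is positive.

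Let $X$ and $T$ be singletons. Let $p:I\to X_J$ have the identity matrix as its covariance, and let $s:X_J\to T$ be the row of ones with covariance zero. This pair is strictly invariant under all permutations of $J$. But $sp$ has covariance $1$, and so is not deterministic.
\end{proof}

In particular, causality cannot simply be omitted from~\cite[Theorem~5.4]{FR}. In view of Theorem~\ref{thm:law}, the example also shows that positivity does not imply relative positivity.

\section{Bernoulli shifts and the Cauchy--Schwarz axiom}\label{sec:cs}

Let a group $G$ act on itself by the translations $\sigma_g(h)=gh$. The zero--one law for this action expresses the ergodicity of the Bernoulli shifts of $G$. By Example~\ref{ex:abelian} and Theorem~\ref{thm:main}, there is no countable group for which it follows from causality. The Cauchy--Schwarz axiom, which holds for Markov kernels between measurable spaces~\cite{AH}, recovers it for some infinite groups but not for all.

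\begin{theorem}\label{thm:cs}
For a countable group $G$, the zero--one law for the translations of $G$ holds in every Markov category satisfying the Cauchy--Schwarz axiom if and only if $G$ has an element of infinite order. The same is true if one considers only strict pairs, in categories with all countable Kolmogorov products.
\end{theorem}

Sufficiency is a special case of the next statement. Its proof is a synthetic form of the classical contraction argument~\cite[Lemma~1.3]{Kallenberg}. The axiom is put to a related use in~\cite{AH}, to compare permutation invariance with shift invariance.

\begin{proposition}\label{prop:cs}
Let $\Sigma$ be a set of permutations of $J$ such that every $j\in J$ lies on an infinite cycle of some $\sigma\in\Sigma$. Then the Cauchy--Schwarz axiom implies the zero--one law for $\Sigma$.
\end{proposition}
\begin{proof}
Let $(p,s)$ be an invariant pair, where again $A=I$. For $D\subseteq J$, define $r_D:X_J\to X_J$ by $\pi_Fr_D=\pi_{F\cap D}\otimes p_{F\setminus D}$, and put $\rho_D:=\pair{\id,r_D}p$. This state consists of two samples of $p$ which coincide on $D$ and are otherwise independent. Comparing finite marginals gives
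\[
\rho_D=\pair{r_D,\id}p,\qquad\pair{r_D,r_{D'}}p=\rho_{D\cap D'},\qquad(\hat\sigma\otimes\hat\sigma)\rho_{\sigma D}=\rho_D\quad(\sigma\in\Sigma).
\]
Since $s\hat\sigma=_ps$, the two expressions for $\rho_D$ show that $s\hat\sigma$ can be replaced by $s$ on either of its outputs. Hence $c_D:=(s\otimes s)\rho_D$ satisfies $c_{\sigma D}=c_D$.

Suppose that $\sigma D\subseteq D$, and put $f=sr_D$ and $g=sr_{\sigma D}$. Then $\pair{f,f}p=c_D$ and $\pair{f,g}p=\pair{g,g}p=c_{\sigma D}$, so the axiom gives $f=_pg$. Because $\pair{\id,sr_D}p=(r_D\otimes\id)\mu$, this says that $(r_D\otimes\id)\mu=(r_{\sigma D}\otimes\id)\mu$. In particular,
\begin{equation}\label{eq:peel}
\mu_F=\mu_{F\cap\sigma D}\otimes p_{F\setminus\sigma D}\qquad\text{for all finite }F\subseteq D.
\end{equation}

Given a nonempty finite $F$, choose $\sigma\in\Sigma$ with an infinite cycle that meets $F$, and let $D=\bigcup_{n\ge0}\sigma^nF$. The earliest point of $F$ on this cycle is not in $\sigma D$. So~\eqref{eq:peel} and induction on $|F|$ give $\mu_F=p_F\otimes sp$. It follows that $sp$ is deterministic, as at the end of the proof of Theorem~\ref{thm:law}.
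\end{proof}

For necessity we use a variant of $\Blocks_\Gamma$ in which the overlaps of any finite number of blocks are remembered jointly. This is possible because the action is free.

A \emph{line} in a set $N$ is an injection $z:G\to N$, taken up to precomposition with translations. Let $A$ and $B$ be countable sorts. A \emph{term} $A\to B$ assigns to each name wire of $B$ an element of $A_0\sqcup Z$, and to each block wire of $B$ an element of $A_1$, or $\bot$, or a line in $A_0\sqcup Z$. Here $Z$ is a set of \emph{fresh names}, of which we retain only those that occur. An \emph{isomorphism} of terms is a bijection between their fresh names which, extended by the identity on $A_0$, carries one term to the other.

Terms are tensored by juxtaposition and composed by substitution, in both cases with their fresh names kept disjoint. A line which acquires a repeated entry is replaced by $\bot$. Substitution is associative, since a repetition persists under further substitution. With the evident terms as structure morphisms, the isomorphism classes of terms form a Markov category.

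Call two terms \emph{equivalent} if their marginals on each finite set of output wires are isomorphic.

\begin{lemma}\label{lem:lines}
Equivalent terms with finitely many output block wires are isomorphic.
\end{lemma}
\begin{proof}
Let $F$ consist of all output block wires and, for each line of the first term which contains the value of an output name wire, one such name wire. Let $\varphi$ be an isomorphism of the marginals on $F$.

Consider a name wire $i$ whose value in the first term lies on a line $\ell$, and an isomorphism $\varphi_i$ of the marginals on $F\cup\{i\}$. Both $\varphi$ and $\varphi_i$ carry $\ell$ to the same line, and they agree on one of its entries. Since $G$ acts freely, they agree on all of them. So $\varphi$ maps the value of $i$ correctly.

Each remaining name wire carries either the same element of $A_0$ in both terms, or in both terms a fresh name lying on no line. Two such wires carry equal names in one term if and only if they do so in the other. Hence $\varphi$ extends to an isomorphism.
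\end{proof}

Equivalence is clearly preserved by tensoring and by precomposition. It is also preserved by postcomposition: a finite marginal of a term reads only finitely many block wires, so Lemma~\ref{lem:lines} applies. The equivalence classes therefore form a Markov category $\Lines_G$.

In $\Lines_G$, countable disjoint unions are Kolmogorov products. Uniqueness in the universal property holds by the definition of equivalence. For existence, exhaust the output wires by an increasing sequence of finite sets, rename fresh names so that the representing terms extend one another, and take their union. The same argument applies after tensoring with any object, and the projections are deterministic because they have no fresh names.

\begin{proposition}\label{prop:torsion}
If every element of $G$ has finite order, then $\Lines_G$ satisfies the Cauchy--Schwarz axiom.
\end{proposition}
\begin{proof}
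Choose terms $p:A\to B$ and $f,g:B\to Y$ with $\pair{f,f}p=\pair{f,g}p=\pair{g,g}p$ in $\Lines_G$. Since the conclusion can be checked on finite marginals, we may assume that $Y$ is finite. The three terms are then isomorphic.

Let $P_f$ and $P_g$ be the sets of fresh names of $p$ which occur in $fp$ and in $gp$. The fresh names occurring in both halves of $\pair{f,g}p$ form the set $P_f\cap P_g$, and those occurring in both halves of $\pair{f,f}p$ form $P_f$. An isomorphism $\pair{f,g}p\to\pair{f,f}p$ thus restricts to isomorphisms
\[
\alpha:fp\to fp,\qquad\beta:gp\to fp,
\]
which agree on $P_f\cap P_g$ and map this set onto $P_f$.

The automorphism $\alpha$ fixes the values of the name wires, and acts on each of the finitely many lines by a translation. So it has finite order. From $\alpha^{-1}P_f=P_f\cap P_g\subseteq P_f$ we therefore get $\alpha^{-1}P_f=P_f$, which means $P_f\subseteq P_g$. By symmetry, $P_f=P_g$.

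Now $\alpha^{-1}\beta:gp\to fp$ fixes $P_g$ pointwise, and maps the names created by $g$ onto those created by $f$. Extended by the identity on the other fresh names of $p$, it is an isomorphism $\pair{\id,g}p\to\pair{\id,f}p$. Thus $f=_pg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
If $g\in G$ has infinite order, then all cycles of $\sigma_g$ are infinite, and Proposition~\ref{prop:cs} applies.

Otherwise $\Lines_G$ satisfies the axiom by Proposition~\ref{prop:torsion}. Let $X$ be a name wire and $T$ a block wire. Let $p:I\to X_G$ output distinct fresh names, and let $s:X_G\to T$ output the line formed by its inputs. Then $(p,s)$ is a strict invariant pair. The state $\cop\, sp$ outputs the same line twice, while $sp\otimes sp$ outputs two disjoint lines. So $sp$ is not deterministic.
\end{proof}

Neither $\Blocks_\Gamma$ nor $\Lines_G$ has conditionals, since in these categories no morphism $T\to X$ produces a name belonging to its input. Our methods therefore leave the following question open.

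\begin{problem}
In a Markov category with conditionals and countable Kolmogorov products, does the zero--one law hold for every permutation group on a countable set without finite orbits?
\end{problem}

\end{document}
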